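\documentclass[a4paper,10pt,oneside]{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\def\defn#1{{\sf #1}}
\def\CC{\mathbb{C}}
\def\Cat{\operatorname{Cat}}
\def\gr{\operatorname{gr}}
\def\H{\mathcal{H}}
\def\Op{\mathcal{O}}
\def\m{\mathfrak{m}}
\def\fa{\mathfrak{a}}

\begin{document}
\title[Polarization operators for signed permutations]{Polarization operators do not generate\\ the $q,t$-Catalan space for signed permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $q,t$-Catalan numbers are the Hilbert series of the diagonal harmonic alternants. For permutations, Haiman's operator theorem produces this space from the Vandermonde determinant by polarization. We show that the corresponding statement for signed permutations is false, although the space has the expected dimension $\binom{2n}{n}$. We exhibit a missing harmonic for every even $n\geq 8$, and exponentially many for all large~$n$. Consequently, the operator theorem fails even for Gordon's quotient of the diagonal coinvariants, and the type~$B$ $q,t$-Catalan numbers are not given by the tangent cone of the invariant parking algebra.
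\end{abstract}

\maketitle

\section{Introduction}

In \cite{Stu}, C.~Stump matched the area and the major index of Dyck paths with statistics on noncrossing partitions and on sortable elements, both for permutations and for signed permutations. Behind these two statistics is a single bigraded vector space, which he defined for every reflection group in \cite{Stu2010}. In this paper we ask whether this space is generated for signed permutations in the same way as it is for permutations.

Write $\CC[\mathbf x,\mathbf y]=\CC[x_1,y_1,\ldots,x_n,y_n]$ and $v_i=(x_i,y_i)$. For a polynomial $f(x,y)$, set $p_f=\sum_i f(v_i)$. Given a group acting on this ring, a polynomial is \defn{harmonic} if it is killed by all invariant constant-coefficient differential operators without constant term.

\subsection{Background for the group of permutations}

Let $\mathcal S_n$ permute the $v_i$. By theorems of M.~Haiman \cite{Hai2002} and of A.~Garsia and J.~Haglund \cite{GH2002}, the bigraded Hilbert series of the harmonic alternants is the $q,t$-Catalan number. At $t=1$ it counts Dyck paths by area, and at $t=q^{-1}$ it counts them, up to a shift, by major index. The \defn{operator theorem}, conjectured in \cite{Hai1994} and proved in \cite{Hai2002}, says that all harmonics are obtained from the Vandermonde determinant by partial derivatives and the operators
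$$E_k=\sum_i y_i\,\partial_{x_i}^k .$$
For the alternants, the $E_k$ alone suffice. The area thus records how many operators have been applied.

\subsection{Results for the group of signed permutations}

The group $B_n$ permutes the $v_i$ and changes their signs. Let $J_n$ be the space of \defn{alternants}, that is, of antisymmetric polynomials which are odd in each $v_i$. It is the $n$-th exterior power of the space of odd polynomials in $x,y$, where
$$f_1\wedge\cdots\wedge f_n=\det\big(f_i(v_j)\big).$$
Let $\H_n\subseteq J_n$ be the space of harmonic alternants. Its Hilbert series, with $q$ recording the $\mathbf y$-degree and $t$ the $\mathbf x$-degree, is the $q,t$-Catalan number $\Cat_{B_n}(q,t)$ of \cite{Stu2010}. For $k+l=n$, it contains the \defn{hook determinant}
$$\Delta_{k,l}=x\wedge x^3\wedge\cdots\wedge x^{2k-1}\wedge y\wedge y^3\wedge\cdots\wedge y^{2l-1}.$$
Here $\Delta_n:=\Delta_{n,0}$ is the Vandermonde determinant of type $B_n$.

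We call \defn{polarization operators} all operators
$$\sum_i x_i\,f(\partial_{x_i},\partial_{y_i})\qquad\text{and}\qquad\sum_i y_i\,f(\partial_{x_i},\partial_{y_i})\qquad\text{with $f$ odd}.$$
They preserve $\H_n$, and they include the $E_k$ for odd $k$. Let $\Op_n\subseteq\H_n$ be the smallest subspace which contains $\Delta_n$ and is stable under all of them.

\begin{theorem}\label{th:hook}
For every $l\geq4$, the harmonic alternant $\Delta_{l,l}$ does not lie in $\Op_{2l}$.
\end{theorem}

The failure is not restricted to even $n$, and it is large.

\begin{theorem}\label{th:exp}
For all sufficiently large $n$,
$$\dim\H_n-\dim\Op_n\ \geq\ 2^{n/100}.$$
\end{theorem}

One discrepancy between $\mathcal S_n$ and $B_n$ has long been known. For $n\geq4$, the space of all harmonics for $B_n$ has dimension larger than the expected $(2n+1)^n$, see \cite{Hai1994,AG}. I.~Gordon \cite{Gor2003} constructed a quotient of the diagonal coinvariants of exactly that dimension, and one might hope that the operators generate the dual of this quotient. The next statement shows that our missing harmonics are not part of the known excess. The formula was conjectured in \cite{Stu2010}; see \cite{Obl} for recent work on its Fu\ss\ version. It is an auxiliary result here, and we include a proof.

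\begin{proposition}\label{pr:dim}
For all $n$, we have $\dim\H_n=\binom{2n}{n}$.
\end{proposition}

Gordon's quotient comes from a simple module $L=\CC[\mathbf x]/(\theta_1,\ldots,\theta_n)$ of the rational Cherednik algebra, recalled in Section~\ref{sec:gordon}. We call $L^{B_n}$ the \defn{invariant parking algebra} and write $\fa$ for its maximal ideal. Its Hilbert series is $\left[\begin{smallmatrix}2n\\ n\end{smallmatrix}\right]_{q^2}$, the generating function for the flag major index in \cite{Stu}. For permutations, the powers of the maximal ideal supply the second grading of the $q,t$-Catalan numbers. This is a case of the equality of the algebraic and the inductive filtration, conjectured in \cite{GORS} and proved in \cite{Ma}.

\begin{corollary}\label{cor:gordon}
Let $n\geq8$ be even, or let $n$ be sufficiently large.
\begin{itemize}
\item[(i)] The space generated from $\Delta_n$ by partial derivatives and the $E_k$, $k$ odd, is a proper subspace of the dual of Gordon's quotient. Its dimension is thus less than $(2n+1)^n$.
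\item[(ii)] We have $\sum_i\dim(\fa^i/\fa^{i+1})\,q^i\neq\Cat_{B_n}(q,1)$.
\end{itemize}
\end{corollary}

The idea of testing alternants on curves through the origin comes from Haiman's use of curvilinear schemes \cite{Hai1998,Hai2002}. For permutations, these schemes are dense in the punctual Hilbert scheme, and this density enters his proof of the operator theorem. For signed permutations, we construct alternants which vanish to unexpectedly high order on every centrally symmetric curve but are still detected on the two coordinate axes.

\begin{remark}
We do not prove that $8$ is the smallest $n$ with $\Op_n\neq\H_n$, and small odd values of $n$ remain undecided. The constant in Theorem~\ref{th:exp} has not been optimized.
\end{remark}

\section{Proofs for the polarization operators}\label{sec:operators}

In this section we prove Theorems~\ref{th:hook} and~\ref{th:exp}. The arguments are independent of Section~\ref{sec:count}.

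\subsection{Alternants along curves}

We use the form $\langle u,h\rangle=\big(u(\partial)h\big)(0)$, for which the wedges of monomials form an orthogonal basis of $J_n$. The ideal $\m$ of invariants without constant term is generated by the $p_f$, where $f$ runs over the monomials of positive even degree. Thus $\H_n$ is the orthogonal complement of $\m J_n$ in $J_n$.

The operator $p_f(\partial)$ acts on wedges as a derivation. It sends each factor of $\Delta_{k,l}$ to a multiple of another factor or to zero, so $\Delta_{k,l}$ is indeed harmonic. The adjoints of the polarization operators are the vector fields
\begin{align}
\sum_i f(v_i)\,\partial_{x_i}\qquad\text{and}\qquad\sum_i f(v_i)\,\partial_{y_i}\qquad\text{with $f$ odd}.\label{eq:fields}
\end{align}
These preserve $\m J_n$, so the polarization operators preserve $\H_n$.

An \defn{odd curve} is a formal series $\gamma(z)=\gamma_1z+\gamma_3z^3+\cdots$ with coefficients in $\CC^2$. For $u\in\CC[\mathbf x,\mathbf y]$, set
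$$u(\gamma)=u\big(\gamma(z_1),\ldots,\gamma(z_n)\big)\in\CC[[z_1,\ldots,z_n]].$$
The \defn{order} $\nu(u)$ is the smallest total degree occurring in any of the series $u(\gamma)$. Since a wedge product of alternants is a signed sum of products in disjoint sets of variables, we have
$$\nu(uu')\geq\nu(u)+\nu(u'),\qquad\nu(u\wedge u')\geq\nu(u)+\nu(u').$$
For $u\in J_n$, the series $u(\gamma)$ is antisymmetric and odd in each $z_i$. Hence $\nu(u)\geq1+3+\cdots+(2n-1)=n^2$, and the part of $u(\gamma)$ of degree $n^2$ is a multiple of $\Delta_n(z_1,\ldots,z_n)$.

\begin{lemma}\label{le:order}
If $u\in J_n$ and $\nu(u)>n^2$, then $u$ is orthogonal to $\Op_n$.
\end{lemma}
\begin{proof}
The curve $\gamma=(z,0)$ shows that $\langle u,\Delta_n\rangle=0$. It is therefore enough to see that the vector fields \eqref{eq:fields} do not decrease the order. For $\xi=\sum_i f(v_i)\partial_{x_i}$, the curves $\gamma_s=\gamma+s\,(f(\gamma),0)$ are odd, and $(\xi u)(\gamma)$ is the derivative of $u(\gamma_s)$ at $s=0$. So $\nu(\xi u)\geq\nu(u)$. The other case is symmetric.
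\end{proof}

Let $\pi$ be the linear map on odd polynomials which fixes the powers of $x$ and of $y$ and kills all other monomials. We extend it multiplicatively to the exterior algebra. It does not change the coefficient of any $\Delta_{k,l}$, and $\pi(u)$ is determined by the values of $u$ at points $v_1,\ldots,v_n$ on the coordinate axes.

\begin{example}\label{ex:omega}
Let $[v_1,v_2]=x_1y_2-x_2y_1$. For odd $a$, the \defn{bracket power}
$$\omega_a=[v_1,v_2]^a=\sum_{0\leq i<a/2}(-1)^i\binom ai\;x^{a-i}y^i\wedge x^iy^{a-i}$$
lies in $J_2$, and $\pi(\omega_a)=x^a\wedge y^a$. For every odd curve,
\begin{align}
[\gamma(z_1),\gamma(z_2)]=[\gamma_1,\gamma_3]\,(z_1z_2^3-z_1^3z_2)+\text{terms of higher degree},\label{eq:bracket}
\end{align}
so $\nu(\omega_a)\geq4a$. The alternant $\omega_1\wedge\omega_3\wedge\cdots\wedge\omega_{2l-1}$ is thus sent by $\pi$ to $\pm\Delta_{l,l}$ and has order at least $(2l)^2$. This is exactly the borderline of Lemma~\ref{le:order}.
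\end{example}

\subsection{A missing hook determinant}

We pass the borderline by modifying the first four factors in the example.

\begin{lemma}\label{le:eight}
There is $u_8\in J_8$ with $\pi(u_8)=\pm\Delta_{4,4}$ and $\nu(u_8)>64$.
\end{lemma}
\begin{proof}
Consider
$$u=\omega_1\wedge\omega_3\wedge\omega_5\wedge\omega_7,\qquad u'=\omega_1\wedge\omega_5\wedge\omega_5\wedge\omega_5 .$$
Both are homogeneous polynomials of degree $16$ in the brackets $[v_i,v_j]$. Let $\gamma^0=(z,z^3)$. By \eqref{eq:bracket}, for every odd curve $\gamma$,
$$u(\gamma)=[\gamma_1,\gamma_3]^{16}\,u(\gamma^0)+\text{terms of degree greater than }64,$$
and the same holds for $u'$. Both $u(\gamma^0)$ and $u'(\gamma^0)$ are homogeneous of degree $64=8^2$, and hence are multiples of $\Delta_8(z_1,\ldots,z_8)$.

The expansion of $\omega_5$ shows that $u'$ is a nonzero multiple of
$$x\wedge y\wedge x^5\wedge x^4y\wedge x^3y^2\wedge x^2y^3\wedge xy^4\wedge y^5 .$$
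Along $\gamma^0$, these factors become $z,z^3,z^5,\ldots,z^{15}$, so $u'(\gamma^0)\neq0$. Choose $c$ with $u(\gamma^0)=c\,u'(\gamma^0)$ and set $u_8=u-cu'$. Then $\nu(u_8)>64$. As $\pi(u')=0$, we also have $\pi(u_8)=\pi(u)=\pm\Delta_{4,4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hook}]
The alternant $u_8\wedge\omega_9\wedge\omega_{11}\wedge\cdots\wedge\omega_{2l-1}$ has order greater than $64+4(l^2-16)=(2l)^2$. It is orthogonal to $\Op_{2l}$ by Lemma~\ref{le:order}. Its image under $\pi$ is $\pm\Delta_{l,l}$, so it is not orthogonal to $\Delta_{l,l}$.
\end{proof}

\subsection{Exponentially many missing harmonics}

For Theorem~\ref{th:exp} we need to exceed the borderline by an amount quadratic in $l$. This gain comes from a resultant in four points. For $0\leq a\leq3$, let $c_a=\binom3a x^{3-a}y^a$, and define
$$P_{ab}=x\wedge y\wedge c_a\wedge c_b\in J_4,\qquad
\Phi=\det\begin{pmatrix}P_{01}&P_{02}&P_{03}\\ P_{02}&P_{03}+P_{12}&P_{13}\\ P_{03}&P_{13}&P_{23}\end{pmatrix}.$$
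The determinant is taken with respect to the ordinary product of polynomials. So $\Phi\in J_4$ is homogeneous of degree $24$.

\begin{lemma}\label{le:resultant}
We have $\nu(\Phi)\geq50$. If $v_1,v_2$ lie on the $x$-axis and $v_3,v_4$ on the $y$-axis, then
$$\Phi=\pm\big(x_1x_2(x_2^2-x_1^2)\;y_3y_4(y_4^2-y_3^2)\big)^3.$$
\end{lemma}
\begin{proof}
On the axes $c_1=c_2=0$, so $\Phi=-P_{03}^3$. This gives the second statement.

Now fix an odd curve $\gamma$. Evaluating along $\gamma$ maps odd polynomials to the four-dimensional space $U$ of odd series modulo $z^9$. The part of $P_{ab}(\gamma)$ of degree $16$ is $\beta_{ab}\,\Delta_4(z_1,\ldots,z_4)$, where $\beta_{ab}$ is the determinant of the images of $x,y,c_a,c_b$ in $U$. If the images of $x$ and $y$ are dependent, all $\beta_{ab}$ vanish. Otherwise $\beta_{ab}=\varphi_a\psi_b-\varphi_b\psi_a$, where $(\varphi_a,\psi_a)$ are the coordinates of $c_a$ in a suitable basis of the quotient of $U$ by these two images. By B\'ezout's formula, replacing $P_{ab}$ by $\beta_{ab}$ in $\Phi$ then gives, up to sign, the resultant of the binary cubics
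$$\sum_a\varphi_a\,s^{3-a}t^a\qquad\text{and}\qquad\sum_a\psi_a\,s^{3-a}t^a .$$
Choose $(s,t)\neq(0,0)$ such that $sx+ty$ vanishes at $\gamma_1$. Along $\gamma$, the cube $(sx+ty)^3=\sum_a s^{3-a}t^ac_a$ is divisible by $z^9$. So $(s,t)$ is a common zero of the two cubics, and their resultant vanishes.

In both cases, $\Phi(\gamma)$ has no terms of degree $48$ or less. Being odd in each of four variables, it has no terms of odd total degree either.
\end{proof}

\begin{proposition}\label{pr:gain}
Let $m\geq2$ be even and let $2l\geq15m+4$. There is $u\in J_{2l}$, homogeneous of degree $2l^2$, with
$$\pi(u)=\pm\Delta_{l,l}\qquad\text{and}\qquad\nu(u)\geq(2l)^2+2m(3m+1).$$
\end{proposition}
\begin{proof}
As $m$ is even, $\Phi^m$ is $B_4$-invariant. For $a=1,3,\ldots,6m+1$, we thus have
$$\Theta_a=\Phi^m\cdot(\omega_a\wedge\omega_{a+2})\in J_4 .$$
Let $u$ be the wedge product of these $3m+1$ alternants and of the $\omega_b$ for all odd $b$ with $0<b<3m$ or $15m+3<b<2l$.

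We first compute $\pi(\Theta_a)$. On the axes, $\omega_a\wedge\omega_{a+2}$ vanishes unless two points lie on each axis. Lemma~\ref{le:resultant} therefore gives $\pi(\Theta_a)=\pm\alpha_a(x)\wedge\alpha_a(y)$, where
$$\alpha_a(x)=(x_1x_2)^{3m+a}(x_2^2-x_1^2)^{3m+1}=x^{3m+a}\wedge x^{9m+a+2}+\cdots .$$
In each omitted term, the two exponents have the same sum as in the displayed one, and a smaller sum of squares. The displayed exponents for all $a$, together with the numbers $b$, run through $1,3,\ldots,2l-1$ exactly once. In particular, $u$ lies in $J_{2l}$ and has degree $2l^2$.

The wedge product of all $\alpha_a(x)$ and all $x^b$ has $l$ factors and degree $l^2$. A nonzero term in its expansion must therefore have the exponents $1,3,\ldots,2l-1$. Comparing sums of squares, we see that only the product of the displayed terms survives. The same applies to $y$, and thus $\pi(u)=\pm\Delta_{l,l}$.

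Finally, $\nu(\omega_b)\geq2\deg\omega_b$ by Example~\ref{ex:omega}, and $\nu(\Theta_a)\geq2\deg\Theta_a+2m$ by Lemma~\ref{le:resultant}. Adding these inequalities gives the bound on $\nu(u)$.
\end{proof}

The gain leaves room for $r$ further factors, which can be chosen in many ways.

\begin{proposition}\label{pr:many}
Let $m$ and $l$ be as in Proposition~\ref{pr:gain}, and let $n=2l+r$ with $r\geq1$ and $lr<m(3m+1)$. Then
$$\dim\H_n-\dim\Op_n\ \geq\ \sum_{0\leq t\leq r/2}\binom{r-t}{t}.$$
\end{proposition}
\begin{proof}
Let $u$ be as in Proposition~\ref{pr:gain}. For $0\leq t\leq r/2$ and $C=\{e_0<\cdots<e_{t-1}\}\subseteq\{t,\ldots,r-1\}$, define
$$b_C=\bigwedge_{0\leq j<r,\ j\notin C}x^{2l+2j+1}\ \wedge\ \bigwedge_{0\leq i<t}x^{2l+2i}y,\qquad u_C=u\wedge b_C\in J_n .$$
Since $b_C$ is $(x_1\cdots x_r)^{2l}$ times an element of $J_r$, we have $\nu(b_C)\geq2lr+r^2$. Therefore
$$\nu(u_C)\geq4l^2+2m(3m+1)+2lr+r^2>(2l+r)^2,$$
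and all $u_C$ are orthogonal to $\Op_n$ by Lemma~\ref{le:order}. It remains to show that they are linearly independent modulo $\m J_n$.

For $g=\sum_{k=1}^{r}g_kx^{2k+1}$, let $\tau_g$ be the substitution $y\mapsto y+g(x)$. It preserves $J_n$ and $\m J_n$. As $\Delta_{l+r,l}$ is harmonic, the linear form
$$\Psi_g(f)=\text{coefficient of $\Delta_{l+r,l}$ in $\tau_g(f)$}$$
vanishes on $\m J_n$.

We evaluate $\Psi_g(u_C)$ using $\pi(\tau_gu_C)=\pi(\tau_gu)\wedge\pi(\tau_gb_C)$. The second factor involves only powers $x^c$ with $c>2l$, and $\Delta_{l+r,l}$ has exactly $r$ such factors. So the second factor must contribute $x^{2l+1}\wedge\cdots\wedge x^{2l+2r-1}$, and the first must contribute $\Delta_{l,l}$. The substitution $\tau_g$ changes $u$ only by terms of degree greater than $2l^2$, so $\Delta_{l,l}$ has coefficient $\pm1$ in $\tau_gu$. Since $\pi(\tau_g(x^{2l+2i}y))=x^{2l+2i}g(x)$, we obtain
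$$\Psi_g(u_C)=\pm\det\big(g_{e_j-i}\big)_{0\leq i,j<t}.$$
All indices here are positive. Regard $g_k$ as the $k$-th complete homogeneous symmetric function. By the Jacobi--Trudi identity, the determinant is then the Schur function whose parts are the numbers $e_j-j$. Distinct sets $C$ give distinct partitions, so these polynomials in $g_1,\ldots,g_r$ are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exp}]
Choose $r\in\{\lfloor n/40\rfloor,\lfloor n/40\rfloor+1\}$ of the same parity as $n$, and set $l=(n-r)/2$. Let $m$ be the largest even integer with $15m+4\leq2l$. As $n\to\infty$,
$$\frac{2lr}{n^2}\longrightarrow\frac{39}{1600}=0.024375,\qquad
\frac{2m(3m+1)}{n^2}\longrightarrow6\Big(\frac{39}{600}\Big)^2=0.02535 .$$
So Proposition~\ref{pr:many} applies for large $n$. The sum appearing there is the Fibonacci number $F_{r+1}\geq2^{(r-1)/2}\geq2^{n/80-1}$.
\end{proof}

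\section{Proofs for the dimension and for Gordon's quotient}\label{sec:count}

In this section we prove Proposition~\ref{pr:dim} and Corollary~\ref{cor:gordon}.

\subsection{Alternants and pairs of plane forests}

The following lemma is the upper bound in Proposition~\ref{pr:dim}. The products of binomial coefficients in its proof are those of the Garsia--Haglund recursion \cite{GH2002}.

\begin{lemma}\label{le:upper}
We have $\dim J_n/\m J_n\leq\binom{2n}{n}$.
\end{lemma}
\begin{proof}
Set $w=xy$. An odd monomial is either $x^{2j+1}w^s$ or $y^{2j+1}w^s$. We say that it has \defn{level} $j$, and \defn{side} $+$ or $-$, respectively. The proof has four steps.

\smallskip
(i) \emph{Separating the two sides.} Give $x^ay^b$ the weight $|a-b|$, and give a wedge of monomials the sum of the weights of its factors. Multiplication by $p_f$ is the derivation which multiplies one factor at a time by $f$. For an even monomial $f$, let $\bar p_f$ be the part of this derivation which raises the weight by the full weight of $f$; the remaining terms have smaller weight. Explicitly, for $c\geq1$, the derivation $\bar p_{x^{2c}w^s}$ acts only on factors of side $+$, and $\bar p_{y^{2c}w^s}$ acts only on factors of side $-$. Moreover $\bar p_{w^s}=p_{w^s}$. Passing to leading forms gives
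$$\dim J_n/\m J_n\leq\dim\bar J,\qquad\text{where }\bar J=J_n\Big/\sum_f\bar p_fJ_n .$$

The \defn{content} of a wedge of monomials is the list of numbers $k_j^\pm$ of factors of level $j$ and side $\pm$. The span of the wedges of a given content is $\bigotimes_{j,\pm}\bigwedge^{k_j^\pm}\CC[w]$. Attach a variable $w_a$ to each factor and divide by the Vandermonde determinant in each group of variables. This identifies the span with the ring $S$ of polynomials which are symmetric in each group. The ring $S$ is freely generated by the non-leading coefficients of the polynomials
$$K_j^\pm(z)=\prod_{a\text{ of level $j$ and side }\pm}(z-w_a).$$
We filter $\bar J$ by the sum of the squares of the levels. Each content then contributes a quotient of its ring $S$ to the associated graded space.

\smallskip
(ii) \emph{Relations.} The ideal of $S$ generated by the power sums $\sum_aw_a^s$, $s\geq1$, clearly maps to zero. We claim that the same holds, for each side and all $j,s\geq0$, for the ideal generated by
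$$T_{j,s}=\sum_{a\text{ of level}>j}w_a^s\,K_j(w_a).$$
Here and below, we omit the side when it is fixed.

Consider side $+$. Let $r_1,\ldots,r_d$ be monomials of this side and of level greater than $j$, and set $f_i=w^sr_i/x^{2j+1}$. Let $\rho$ be a linear combination of wedges of $k_j+1$ monomials of side $+$ and level $j$. Let $\eta$ be a wedge of monomials each of which has side $-$ or has level less than $j$. In $\bar J$, we have
$$\sum_i(-1)^i\,\bar p_{f_i}\big(\eta\wedge\rho\wedge r_1\wedge\cdots\wedge\widehat{r_i}\wedge\cdots\wedge r_d\big)=0 .$$
The terms in which $f_i$ multiplies some $r_h$ cancel in pairs, since $f_ir_h=f_hr_i$. The terms in which $f_i$ multiplies a factor of $\rho$ have the content under consideration. Compared with them, a term in which $f_i$ multiplies a factor of $\eta$ has two levels $\{e+c,j\}$ in place of $\{e,j+c\}$, where $e<j$ and $c\geq1$. It therefore lies lower in the filtration.

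Let $w_1,\ldots,w_k$ be the variables of level $j$, where $k=k_j$, and write $\rho$ as the Vandermonde determinant in $k+1$ variables times a symmetric polynomial $\chi$. By Laplace expansion, the terms coming from $\rho$ add up to
$$\pm\sum_{a\text{ of level}>j}w_a^s\,\chi(w_1,\ldots,w_k,w_a)\,K_j(w_a),$$
multiplied by the polynomials representing $\eta$ and $r_1\wedge\cdots\wedge r_d$. As $s$ and $\chi$ vary, the products $w_a^s\chi$ span all polynomials in $w_1,\ldots,w_k,w_a$ which are symmetric in the first $k$ variables. Since $\eta$ and the $r_i$ are arbitrary, the claim follows.

\smallskip
(iii) \emph{A complete intersection.} Let $Q$ be the quotient of $S$ by all these relations. If an empty level $j$ lies below a nonempty level of the same side, then $T_{j,0}$ is a nonzero constant and $Q=0$. Assume that this does not happen. The relations $T_{j,s}=0$ say that
$$N_j(z)=K_j(z)\sum_{a\text{ of level}>j}\frac1{z-w_a}$$
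is a polynomial over $Q$. It is zero from the highest nonempty level on. For smaller $j$, it has degree $k_j-1$ and leading coefficient $k_{j+1}+k_{j+2}+\cdots$, and
\begin{align}
N_jK_{j+1}=K_j\,(K_{j+1}'+N_{j+1}).\label{eq:levels}
\end{align}
The vanishing of the power sums says that $\sum_a(z-w_a)^{-1}=n/z$, which gives
\begin{align}
z\Big(\big((K_0^+)'+N_0^+\big)K_0^-+\big((K_0^-)'+N_0^-\big)K_0^+\Big)=n\,K_0^+K_0^- .\label{eq:bottom}
\end{align}

Now treat the non-leading coefficients of the $K_j$ and of the nonzero $N_j$ as independent variables, of degrees $1,\ldots,k_j$ and $1,\ldots,k_j-1$. The non-leading coefficients of \eqref{eq:levels} are homogeneous equations of degrees $1,\ldots,k_j+k_{j+1}-1$, and those of \eqref{eq:bottom} have degrees $1,\ldots,k_0^++k_0^-$. There are as many equations as variables.

For a complex solution, \eqref{eq:levels} gives $N_j/K_j=\sum_{i>j}K_i'/K_i$. Then \eqref{eq:bottom} shows that $\prod_{j,\pm}K_j^\pm=z^n$, so all variables vanish. The equations thus define a complete intersection which surjects onto $Q$. Its dimension is the product of the degrees of the equations divided by the product of the degrees of the variables. Hence
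$$\dim Q\leq\binom{k_0^++k_0^-}{k_0^+}\prod_{\pm}\ \prod_{j\,:\,k_{j+1}^\pm>0}\binom{k_j^\pm+k_{j+1}^\pm-1}{k_{j+1}^\pm}.$$

\smallskip
(iv) \emph{Counting.} For each side, the inner product counts plane forests with $k_j$ vertices at depth $j$. The generating function for plane trees by vertices is $T=(1-\sqrt{1-4z})/2$. The sum of our bounds over all contents is therefore the coefficient of $z^n$ in
$$\sum_{k,k'\geq0}\binom{k+k'}{k}T^{k+k'}=\frac1{1-2T}=\frac1{\sqrt{1-4z}},$$
which is $\binom{2n}{n}$.
\end{proof}

\subsection{Gordon's quotient and the invariant parking algebra}\label{sec:gordon}

We recall the following facts from \cite{Gor2003,BEG2003}. The rational Cherednik algebra of $B_n$ is generated by the group, the $x_i$, and the Dunkl operators $y_i$. When it is filtered by the degree in $\mathbf y$, its associated graded algebra is $\CC[\mathbf x,\mathbf y]\rtimes B_n$. For an invariant $p\in\CC[\mathbf x]$, one has $[y_i,p]=\partial p/\partial x_i$.

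At the parameter $(2n+1)/2n$, the algebra has a simple module $L=\CC[\mathbf x]/(\theta_1,\ldots,\theta_n)$. Here the $\theta_i$ form a homogeneous system of parameters of degree $2n+1$ and span a copy of the reflection representation. As a representation of $B_n$, the module $L$ is the permutation representation on $(\mathbb Z/(2n+1)\mathbb Z)^n$. In particular, $\dim L^{B_n}=\binom{2n}{n}$, and the determinant character occurs exactly once, say on the vector $e$.

Let $Y_i$ be the image of $e$ under the operators of $\mathbf y$-degree at most $i$. An invariant operator sends $e$ to a multiple of $e$, and $p_{x^{2k}}e=0$ for degree reasons. So the kernel $I$ of the surjection $\CC[\mathbf x,\mathbf y]\to\gr^YL$ contains $\m$. The ring $\CC[\mathbf x,\mathbf y]/I$ is \defn{Gordon's quotient}. Gordon filters by total degree instead, which gives the same ideal because $L$ is graded with $\deg x_i=1$ and $\deg y_i=-1$.

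\begin{proof}[Proof of Proposition~\ref{pr:dim}]
The above surjection maps $J_n/\m J_n$ onto $\gr^YL^{B_n}$, which has dimension $\binom{2n}{n}$. By Lemma~\ref{le:upper}, this map is an isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gordon}]
Let $k$ be odd and $p=p_{x^{k+1}}$. Since $pe=0$, we have $p\,ae=[p,a]\,e$ for every operator $a$. So $p$ maps $Y_i$ to $Y_{i-1}$, and it induces the vector field $-(k+1)\sum_ix_i^k\partial_{y_i}$ on Gordon's quotient. This is a nonzero multiple of the adjoint of $E_k$. Let $\mathcal E\subseteq\Op_n$ be the space generated from $\Delta_n$ by the $E_k$ with $k$ odd. By Theorems~\ref{th:hook} and~\ref{th:exp}, we have $\mathcal E\neq\H_n$.

\smallskip
(i) The dual $I^\perp$ of Gordon's quotient is stable under partial derivatives and, as just seen, under the $E_k$. Its alternating part is $\H_n$ by the previous proof. As $[\partial_{x_i},E_k]=0$ and $[\partial_{y_i},E_k]=\partial_{x_i}^k$, the space in the statement consists of the linear combinations of derivatives of elements of $\mathcal E$. Its alternating part is obtained by applying only invariant differential operators, and so equals $\mathcal E$. The space is thus a proper subspace of $I^\perp$.

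\smallskip
(ii) The socle of the complete intersection $L$ is spanned by the Jacobian of the $\theta_i$, which is invariant. The socle pairing therefore restricts to a nondegenerate pairing on $L^{B_n}$. Hence the dual space $M=(L^{B_n})^*$ is isomorphic to $L^{B_n}$ as an $L^{B_n}$-module.

Let $M_i\subseteq M$ be the annihilator of $Y_{i-1}\cap L^{B_n}$. Then $M_i/M_{i+1}$ is the part of $\H_n$ of $\mathbf y$-degree $i$. The elements $p_{x^{k+1}}$ generate the algebra $L^{B_n}$, map $M_i$ to $M_{i+1}$, and induce multiples of the $E_k$. In particular, $\fa^iM\subseteq M_i$.

If the two polynomials in (ii) were equal, we would have $\fa^iM=M_i$ for all $i$. The $E_k$ would then generate $\H_n$ from its part of $\mathbf y$-degree zero, which is $\CC\Delta_n$. This contradicts $\mathcal E\neq\H_n$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AG} C.~Ajila and S.~Griffeth, \emph{A lower bound on the dimension of diagonal coinvariant rings}, preprint.
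\bibitem{BEG2003} Yu.~Berest, P.~Etingof, and V.~Ginzburg, \emph{Finite-dimensional representations of rational Cherednik algebras}, Int. Math. Res. Not. (2003), no.~19, 1053--1088.
\bibitem{GH2002} A.~M.~Garsia and J.~Haglund, \emph{A proof of the $q,t$-Catalan positivity conjecture}, Discrete Math. \textbf{256} (2002), 677--717.
\bibitem{Gor2003} I.~Gordon, \emph{On the quotient ring by diagonal invariants}, Invent. Math. \textbf{153} (2003), 503--518.
\bibitem{GORS} E.~Gorsky, A.~Oblomkov, J.~Rasmussen, and V.~Shende, \emph{Torus knots and the rational DAHA}, Duke Math. J. \textbf{163} (2014), 2709--2794.
\bibitem{Hai1994} M.~Haiman, \emph{Conjectures on the quotient ring by diagonal invariants}, J. Algebraic Combin. \textbf{3} (1994), 17--76.
\bibitem{Hai1998} M.~Haiman, \emph{$t,q$-Catalan numbers and the Hilbert scheme}, Discrete Math. \textbf{193} (1998), 201--224.
\bibitem{Hai2002} M.~Haiman, \emph{Vanishing theorems and character formulas for the Hilbert scheme of points in the plane}, Invent. Math. \textbf{149} (2002), 371--407.
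\bibitem{Ma} X.~Ma, \emph{Rational Cherednik algebras and torus knot invariants}, preprint (2024).
\bibitem{Obl} A.~Oblomkov, \emph{Asymptotic $q,t$-Fuss--Catalan numbers for type $B$}, arXiv:2609.11691.
\bibitem{Stu} C.~Stump, \emph{More bijective Catalan combinatorics on permutations and on signed permutations}, arXiv preprint (2008).
\bibitem{Stu2010} C.~Stump, \emph{$q,t$-Fu\ss-Catalan numbers for finite reflection groups}, J. Algebraic Combin. \textbf{32} (2010), 67--97.
\end{thebibliography}
\end{document}
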